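\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\pf}{\operatorname{pfaff}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Rigid divisors and the spinor embedding of a Cox ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sturmfels and Velasco proved that the spectrum of the Cox ring of $\PP^{n-3}$ blown up at $n$ points lies in the even spinor variety and in an explicit family of its torus translates. Their argument rests on a pfaffian identity of Okada and on the generation theorem of Castravet and Tevelev. We give a short proof which quotes neither. The relevant pfaffians are symmetric in two point configurations and define a rigid divisor in each, and this forces them to factor. Generation is proved by an elementary induction that works in every characteristic.
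\end{abstract}

\maketitle

\section{Introduction}

Derenthal \cite{De} and Serganova--Skorobogatov \cite{SS1} confirmed a prediction of Batyrev by embedding universal torsors over del Pezzo surfaces into cones over homogeneous spaces. Serganova and Skorobogatov \cite{SS2} went on to cut out these torsors by torus translates of the cone. Sturmfels and Velasco \cite{SV} found an analogue in all dimensions, in which the homogeneous space is the even spinor variety $S^+$.

Let $k$ be an algebraically closed field, let $n\ge 5$, and let $X$ be the blow-up of $\PP^{n-3}$ at $n$ points in linearly general position. Write $p$ for the Gale dual of these points, and put $W=k^n$. The purpose of this note is to simplify the proof of the following result.

\begin{theorem}[{\cite[Theorem 1.1]{SV}}]\label{thm:main}
For every $y\in\mathcal G(p)$, the ideal $I_X$ attached to $y$ is a homogeneous prime with $k[\bigwedge^{even}W]/I_X\cong\Cox(X)$, and
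\begin{equation}\label{eq:main}
I_X\ \supseteq\ \sum_{c\in\mathcal G(p)}a(c)\star I_{\rm spin}.
\end{equation}
In particular, $\operatorname{Spec}\Cox(X)$ is a closed subvariety of the affine cone over $S^+$.
\end{theorem}

The symbols are those of \cite{SV}, and they are defined in Section \ref{sec:setup}. In brief, $I_{\rm spin}$ is the ideal of $S^+$, and $I_X$ records the relations among the subpfaffians $F_B(x,y)$ of the matrix $(x_{ij}y_{ij}/p_{ij})$, viewed as functions of $x$. The vector $a(c)$ is a list of ratios of determinants, and $\star$ rescales the variables. Sturmfels and Velasco conjecture that \eqref{eq:main} is an equality for generic points. We do not address that question.

The proof in \cite{SV} draws on two substantial results. One is Okada's evaluation \cite{Ok} of $F_B(x,y)$ as a product of two determinants, a formula associated also with Sundquist \cite{Su} and generalized in \cite{IOTZ}. The other is the description of the generators of $\Cox(X)$ by Castravet and Tevelev \cite{CT}.

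Our main observation is that the first of these need not be imported. As a function of $x$, the pfaffian $F_B(x,y)$ is a section of a line bundle whose sections form a line. Changing $y$ can therefore only rescale it. Since $F_B$ is symmetric in $x$ and $y$, it is determined by a single value of $y$, and there is a value for which the matrix visibly factors. This is the content of Section \ref{sec:factor}, and Theorem \ref{thm:main} follows in a few lines in Section \ref{sec:final}. We need no reparametrization of the Grassmannian and no explicit equations for $S^+$.

A reader who quotes \cite{CT}, as \cite{SV} does, can stop there. In Section \ref{sec:gen} we prove that input as well, by an induction on spaces of polynomials, so the whole argument is self-contained. It also covers positive characteristic, whereas \cite{CT} is written over $\mathbb C$.

Several ingredients are borrowed. The matrix, the rank two observation in Lemma \ref{lem:section}, and the final deduction of \eqref{eq:main} come from \cite[\S\S 4, 7]{SV}. Rigidity is used to compare two embeddings of a torsor in \cite[Lemma 1.1]{SS2}, and the same one-dimensional spaces occur as level one conformal blocks in \cite{Va}. Section \ref{sec:gen} follows the plan of \cite[\S 4]{CT}: bound the multiplicity along a rational normal curve, restrict to an exceptional divisor, and lift. In our coordinates this needs neither a normal bundle computation nor a separate treatment of surfaces.

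\section{Point configurations and the Cox ring}\label{sec:setup}

This section defines the objects in Theorem \ref{thm:main}. We write $\one$ for the all-ones vector, $\one_B$ for the indicator vector of $B\subset[n]$, and $|m|$ for the sum of the entries of a vector $m$. The columns of a $2\times n$ matrix $x$ are denoted $(X_i,x_i)$, and its minors are $x_{ij}=X_ix_j-X_jx_i$. The letters $g$ and $\lambda$ stand for an element of $GL_2(k)$ and an invertible diagonal $n\times n$ matrix.

A \emph{Gale dual} of the blown-up points $Q_1,\dots,Q_n$ is a $2\times n$ matrix $p$, with columns $(P_i,p_i)$, such that
\[
\PP^{n-3}=\PP\bigl(k^n/\text{row span of }p\bigr)\qquad\text{and}\qquad Q_i=[e_i].
\]
It is unique up to $p\mapsto gp\lambda$. Linearly general position means that $p_{ij}\ne0$ for $i\neq j$.

Let $\mathcal A(x,y)$ be the alternating $n\times n$ matrix with off-diagonal entries $x_{ij}y_{ij}/p_{ij}$. For $B\subset[n]$ of even size $2s$, let $F_B(x,y)$ be the pfaffian of its principal submatrix $\mathcal A_B(x,y)$. Clearly
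\begin{equation}\label{eq:sym}
F_B(x,y)=F_B(y,x),\qquad F_B(gx\lambda,y)=\det(g)^s\prod_{b\in B}\lambda_b\cdot F_B(x,y).
\end{equation}
Let $V_B(x)$ be the $2s\times2s$ matrix whose row indexed by $b\in B$ is
\[
\bigl(x_bv_{b,0},\dots,x_bv_{b,s-1},\ X_bv_{b,0},\dots,X_bv_{b,s-1}\bigr),\qquad v_{b,a}=P_b^{\,a}p_b^{\,s-1-a},
\]
and set $\Psi_B(x)=\det V_B(x)$. By convention $F_\emptyset=\Psi_\emptyset=1$. The set $\mathcal G(p)$ consists of the matrices $c$ with $\Psi_B(c)\ne0$ for all even $B$. Given $y,c\in\mathcal G(p)$, put
\[
a(c)_B=\Psi_B(c)/\Psi_B(y).
\]

The ring $k[\bigwedge^{even}W]$ has one variable $f_B$ for each even $B$, and $a(c)\,\star$ is the substitution $f_B\mapsto a(c)_Bf_B$. The ideal $I_{\rm spin}$ is generated by the homogeneous polynomials that vanish at $(\pf Z_B)_B$ for every alternating matrix $Z$. The ideal $I_X$ is generated by the homogeneous polynomials that vanish at $F(x,y):=(F_B(x,y))_B$ for every $x$.

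By \eqref{eq:sym}, the ideal $I_X$ is homogeneous for the multigrading $\deg f_B=(1,\one_B)$. It is therefore the kernel of $f_B\mapsto T^{1-|B|/2}F_B(x,y)$, which is how it appears in \cite[\S7]{SV}. Replacing $p$ by $gp\lambda$ divides $F_B$ by $\det(g)^s\prod_{b\in B}\lambda_b$ and multiplies $\Psi_B$ by a nonzero constant. This changes none of $I_X$, $\mathcal G(p)$ and $a(c)$, so we are free to normalize $p$.

We turn to the Cox ring. Let $H$ be the hyperplane class, let $E_i$ be the exceptional classes, and put $\Delta=H-\sum_iE_i$. For $D=d\Delta+\sum_i m_iE_i$, let $\Gamma(D)$ be the space of forms of degree $d$ on $\PP^{n-3}$ with multiplicity at least $d-m_i$ at each $Q_i$. Then $\Cox(X)=\bigoplus_D\Gamma(D)\,t^D$. Note that a form of degree $d$ in variables $z_1,z_2,\dots$ has multiplicity at least $d-m_i$ at $e_i$ exactly when its degree in $z_i$ is at most $m_i$.

For even $B$, the symmetric difference $B\sd\{n\}$ has odd size $2d+1$, and we set
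\[
D_B=d\Delta+\sum_{i\in B\sd\{n\}}E_i .
\]
If $f_B$ is given the class $D_B$, a monomial of multidegree $(\ell,\mu)$ has class
\begin{equation}\label{eq:class}
\bigl(\tfrac12|\mu|-\mu_n\bigr)\Delta+\sum_{i<n}\mu_iE_i+(\ell-\mu_n)E_n .
\end{equation}
This class determines $(\ell,\mu)$, so the two gradings have the same graded pieces.

\begin{theorem}\label{thm:gen}
Each $\Gamma(D_B)$ is one-dimensional, and the spaces $\Gamma(D_B)\,t^{D_B}$ generate the $k$-algebra $\Cox(X)$.
\end{theorem}

Over $\mathbb C$ this is a case of \cite[Theorem 1.2]{CT}. Our proof, in Section \ref{sec:gen}, is independent of Section \ref{sec:factor}.

\section{Factorization of the pfaffians}\label{sec:factor}

We study $\mathcal A(x,y)$ by specializing it twice, once in $x$ and once in $y$. Normalize $p$ to have columns $(P_1,1),\dots,(P_{n-1},1),(1,0)$. Then $\PP^{n-3}=\PP(k^{n-1}/k\one)$, with $Q_i=[e_i]$ for $i<n$ and $Q_n=[P]$, where $P=(P_1,\dots,P_{n-1})$. Forms on $\PP^{n-3}$ are forms in $z_1,\dots,z_{n-1}$ invariant under translation by $k\one$. Put
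\[
x(z)=\begin{pmatrix}z_1&\cdots&z_{n-1}&1\\ 1&\cdots&1&0\end{pmatrix},\qquad\text{so that }x(P)=p .
\]
Every matrix $x$ with $x_{in}\ne0$ for all $i<n$ has the form $g\,x(z)\lambda$. Hence:
\begin{itemize}
\item[$(*)$] a polynomial in $x$ which is only rescaled by the substitutions $x\mapsto gx\lambda$, and which vanishes at every $x(z)$, is zero.
\end{itemize}

\begin{lemma}\label{lem:section}
For every $y$ and every even $B$, we have $F_B(x(z),y)\in\Gamma(D_B)$.
\end{lemma}

\begin{proof}
Let $|B|=2s$; the case $s=0$ is trivial. The $(i,j)$ entry of $\mathcal A(x(z),y)$ is a multiple of $z_i-z_j$ if $i,j<n$, and is constant if $j=n$. So the pfaffian is a translation invariant form, of degree $s$ if $n\notin B$ and $s-1$ if $n\in B$. It involves only the $z_i$ with $i\in B$, each to degree at most one. This gives the required degree and the required multiplicities at $Q_1,\dots,Q_{n-1}$.

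At $Q_n$ we need multiplicity $s-1$ in both cases. For $z=P$ the matrix is $(y_{ij})$, which has rank at most two. After a constant change of basis, which only rescales the pfaffian, all entries of $\mathcal A_B$ vanish at $P$ except possibly those in positions $(1,2)$ and $(2,1)$. Each term of the pfaffian then has at least $s-1$ factors vanishing at $P$.
\end{proof}

\begin{lemma}\label{lem:special}
Let $|B|=2s>0$, and let $w$ be the matrix with columns $(P_i^s,p_i^s)$. Then
\[
F_B(x,w)=(-1)^s\Psi_B(x)\qquad\text{and}\qquad F_B(w,w)=\prod_{i<j\in B}p_{ij}\ne0 .
\]
\end{lemma}

\begin{proof}
The geometric series gives $w_{ij}/p_{ij}=\sum_{a+b=s-1}v_{i,a}v_{j,b}$. Multiplying by $x_{ij}$, we get
\[
\mathcal A_B(x,w)=V_B(x)\,\Omega\,V_B(x)^{T},
\]
where $\Omega$ is the antidiagonal matrix with entries $-1$ above the diagonal and $1$ below it. Take pfaffians and use $\pf\Omega=(-1)^s$. For the second formula, $V_B(w)$ is the Vandermonde matrix with rows $(p_b^{2s-1},p_b^{2s-2}P_b,\dots,P_b^{2s-1})$, whose determinant is $(-1)^s\prod_{i<j\in B}p_{ij}$.
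\end{proof}

\begin{prop}\label{prop:factor}
For all $x$, $y$ and all even $B$,
\[
F_B(x,y)=\frac{\Psi_B(x)\,\Psi_B(y)}{\prod_{i<j\in B}p_{ij}} .
\]
\end{prop}

\begin{proof}
Assume $B\ne\emptyset$ and fix $y$. By Lemma \ref{lem:section}, both $F_B(x(z),y)$ and $F_B(x(z),w)$ lie in the one-dimensional space $\Gamma(D_B)$. The latter is nonzero by Lemma \ref{lem:special} and $(*)$. So there is a scalar $\kappa$ with $F_B(x,y)=\kappa F_B(x,w)$ for all $x=x(z)$, and hence for all $x$, by \eqref{eq:sym} and $(*)$. Setting $x=w$ and using symmetry, we find $\kappa=F_B(y,w)/F_B(w,w)$. Now apply Lemma \ref{lem:special}.
\end{proof}

\begin{remark}
This is the homogeneous form of Okada's identity \cite[Theorem 4.7]{Ok}. It serves as an input in \cite{SV}, while here it results from the rigidity of $D_B$.
\end{remark}

\section{Determinants that generate the Cox ring}\label{sec:gen}

In this section we prove Theorem \ref{thm:gen}, using the coordinates of Nagata and Mukai \cite{Mu}. Choose a Gale dual with columns $(q_i,1)$, where the $q_i$ are distinct and $q_n=0$. The variables are now $z=(z_1,\dots,z_n)$, and vectors are multiplied and divided coordinatewise.

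For $r\ge2$ let $G_r\subset k^n$ be the span of $\one,q,\dots,q^{r-1}$. For $m\in\ZZ^n$ let $U_r(d,m)$ be the space of forms of degree $d$ in $z$ that are invariant under translation by $G_r$ and have degree at most $m_i$ in each $z_i$. Thus
\begin{equation}\label{eq:U2}
\Gamma\Bigl(d\Delta+\sum_i m_iE_i\Bigr)=U_2(d,m).
\end{equation}
The larger values of $r$ are needed for the induction.

Write $[\,\cdots]_I$ for the minor with the listed columns and with rows $I\subset[n]$. For $|I|=2s+r-1$ with $s\ge0$, set
\[
\Phi^r_I=[\,\one,q,\dots,q^{s+r-2},\ z,zq,\dots,zq^{s-1}\,]_I .
\]
Column operations show that $\Phi^r_I\in U_r(s,\one_I)$. It is nonzero, being a Vandermonde determinant at $z=q^{s+r-1}$. For $s=0$ it is a constant.

Call a product $\Phi^r_{I_1}\cdots\Phi^r_{I_\nu}$ \emph{admissible} for $(d,m)$ if it has degree $d$ and its \emph{slack} $\alpha=m-\one_{I_1}-\dots-\one_{I_\nu}$ is nonnegative. Constant factors are counted, and $\nu=0$ is allowed. Since $|\alpha|=|m|-2d-(r-1)\nu$, the number $\nu$ is at most
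\[
\ell=\ell_r(d,m):=\Bigl\lfloor\frac{|m|-2d}{r-1}\Bigr\rfloor .
\]

\begin{prop}\label{prop:span}
The space $U_r(d,m)$ is spanned by the admissible products.
\end{prop}

We need three lemmas. The first is a form of the multiplicity bound of \cite[\S4]{CT} along the rational normal curve $\gamma(\tau)=\bigl(1/(\tau-q_i)\bigr)_{i\in[n]}$.

\begin{lemma}\label{lem:bound}
For $0\ne f\in U_r(d,m)$, the degree $j$ of $f(z+u\gamma(\tau))$ in $u$ is at most $\ell$.
\end{lemma}

\begin{proof}
Let $L(z;\tau)$ be the coefficient of $u^j$. It is a form of degree $d-j$ in $z$ with coefficients in $k(\tau)$. These coefficients have poles of order at most $m_i$ at $q_i$, and no other finite poles. They vanish to order at least $(r+1)j$ at infinity, because
\[
\gamma(\tau)-\sum_{a<r}q^a\tau^{-a-1}=O(\tau^{-r-1})
\]
and $f$ is $G_r$-invariant.

Next, expand $f(z+u\gamma(\tau+v/u))$ as a Laurent series in $1/u$. The coefficient of $u^j$ is $L(z;\tau)$. Since $u\gamma(\tau+v/u)=u\gamma(\tau)+v\gamma'(\tau)+O(1/u)$, it is also $L(z+v\gamma'(\tau);\tau)$. So $L$ is invariant under translation by multiples of $\gamma'(\tau)=-\bigl(1/(\tau-q_i)^2\bigr)_i$.

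Choose $\zeta\in k^n$ such that the rational function
\[
\Lambda(\tau)=L\Bigl(\frac{\zeta_1}{(\tau-q_1)^2},\dots,\frac{\zeta_n}{(\tau-q_n)^2}\,;\,\tau\Bigr)
\]
is nonzero. It vanishes to order at least $(r+1)j+2(d-j)$ at infinity. By the invariance just proved, subtracting $\zeta_i$ from every entry of $\zeta$ leaves $\Lambda$ unchanged, so its pole at $q_i$ has order at most $m_i$. Comparing zeros and poles gives $(r-1)j+2d\le|m|$.
\end{proof}

For $f\in U_r(d,m)$, let $f_0(z_1,\dots,z_{n-1})$ be the coefficient of $z_n^{m_n}$, and define
\[
f^\flat=f_0\Bigl(\frac{z_1-z_n}{q_1},\dots,\frac{z_{n-1}-z_n}{q_{n-1}}\Bigr).
\]
The map $f\mapsto f^\flat$ is linear, with kernel $U_r(d,m-e_n)$. It is multiplicative when the pairs $(d,m)$ are added. We apply it to $\Phi^r_I$ with $m=\one_I$.

\begin{lemma}\label{lem:flat}
\textup{(a)} Suppose $f\in U_r(d,m)$ has degree exactly $m_i$ in each $z_i$. Then $m_i\le\ell$ for all $i$, and $f^\flat\in U_{r+1}(d-m_n,m')$, where $m'=(m_1,\dots,m_{n-1},\ell-m_n)$.

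\textup{(b)} If $|J|=2s+r$ with $s\ge0$, then $(\Phi^r_{J\sd\{n\}})^\flat$ is a nonzero multiple of $\Phi^{r+1}_J$.
\end{lemma}

\begin{proof}
(a) Multiply $f(z+u\gamma(\tau))$ by $(\tau-q_i)^{m_i}$ and set $\tau=q_i$. The result is nonzero and divisible by $u^{m_i}$. By Lemma \ref{lem:bound} its degree in $u$ is at most $\ell$, so $m_i\le\ell$. For $i=n$ the result is $u^{m_n}f_0(z_1-u/q_1,\dots,z_{n-1}-u/q_{n-1})$, so $f^\flat$ has degree at most $\ell-m_n$ in $z_n$. The other degree conditions are clear.

Translation by $\one$ fixes $f^\flat$. Translation by $q^a$, for $1\le a\le r$, shifts the argument of $f_0$ by $q^{a-1}$, and $f_0$ inherits invariance under this shift from $f$.

(b) Both polynomials are invariant under translation by $k\one$, so we may compare them at $z_n=0$. Put $I=J\sd\{n\}$ and recall that $q_n=0$. If $n\in J$, expansion along row $n$ gives
\[
\Phi_J^{r+1}\big|_{z_n=0}=\pm[\,q,\dots,q^{s+r-1},z,\dots,zq^{s-1}\,]_I=\pm\prod_{i\in I}q_i\cdot\Phi^r_I(z/q).
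\]
If $n\notin J$, the coefficient of $z_n$ in $\Phi^r_I$ is $\pm[\,\one,\dots,q^{s+r-1},zq,\dots,zq^s\,]_J$. Substituting $z/q$ for $z$ turns it into $\pm\Phi^{r+1}_J$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Suppose $m_i\le\ell$ for all $i$. Then every admissible product is a linear combination of admissible products with exactly $\ell$ factors and with $\alpha_n=0$.
\end{lemma}

\begin{proof}
We use the following exchange rule. If $i\notin I\cup K$ and $|K|\le r-2$, then $\Phi^r_I$ is a linear combination of the $\Phi^r_{(I\cup\{i\})\setminus\{j\}}$ with $j\in I\setminus K$. To see this, take the columns defining $\Phi^r_I$ on the rows $I\cup\{i\}$, and append the column $\prod_{a\in K}(q-q_a\one)$. It lies in the span of the others, so the determinant is zero. Expand along the new column, whose entries vanish exactly on $K$.

Consider an admissible product with $\nu<\ell$ factors, and let $S$ be the support of its slack $\alpha$. If $|S|\ge r-1$, append a constant factor $\Phi^r_I$ with $I\subset S$. Otherwise, since $|\alpha|\ge(r-1)(\ell-\nu)$, some $\alpha_i$ exceeds $\ell-\nu$. This index $i$ lies in $m_i-\alpha_i<\nu$ of the sets, so some factor omits it. Apply the exchange rule to that factor with $K=S\setminus\{i\}$. Each new product has slack $\alpha-e_i+e_j$ with $j\notin S$, and this has larger support because $\alpha_i\ge2$. Repeating these steps, we reach $\nu=\ell$.

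If now $\alpha_n>0$, then $n$ lies in fewer than $\ell$ of the sets. The exchange rule with $i=n$ and $K=\emptyset$ lowers $\alpha_n$, and we repeat until it is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:span}]
We use descending induction on $r$ and, for fixed $r$, induction on $|m|$. For $r\ge n$ the only invariants are constants, and the space is zero if some $m_i<0$. Let $0\ne f\in U_r(d,m)$. By induction on $|m|$ we may assume that $f$ has degree exactly $m_i$ in each $z_i$.

Lemma \ref{lem:flat}(a) gives $f^\flat\in U_{r+1}(d-m_n,m')$ with all $m'_i\le\ell$. Moreover,
\[
|m'|-2(d-m_n)=|m|-2d+\ell
\]
lies between $r\ell$ and $r\ell+r-2$, so $\ell_{r+1}(d-m_n,m')=\ell$. By induction on $r$ and Lemma \ref{lem:exchange}, the form $f^\flat$ is a combination of admissible products $\Phi^{r+1}_{J_1}\cdots\Phi^{r+1}_{J_\ell}$ in which exactly $\ell-m_n$ of the sets contain $n$.

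For each of these, consider $\Phi^r_{J_1\sd\{n\}}\cdots\Phi^r_{J_\ell\sd\{n\}}$. Exactly $m_n$ of its sets contain $n$, and each of those factors has gained one in degree. So this product is admissible for $(d,m)$. By Lemma \ref{lem:flat}(b), the map $\flat$ sends it to a nonzero multiple of the original product. Subtracting a suitable combination of these from $f$ leaves an element of $U_r(d,m-e_n)$, to which the induction applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Take $r=2$ and use \eqref{eq:U2}. If $I=B\sd\{n\}$ has size $2d+1$, then $\Gamma(D_B)=U_2(d,\one_I)$ has $\ell=1$, so it is spanned by $\Phi^2_I$. Any admissible product can be padded with factors $\Phi^2_{\{i\}}=1$ until its slack is zero. The classes of its factors then add up to $d\Delta+\sum_i m_iE_i$, so Proposition \ref{prop:span} gives generation.
\end{proof}

\section{Torus translates of the spinor variety}\label{sec:final}

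We return to the coordinates of Section \ref{sec:factor} and assemble the pieces.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:section} there is a homomorphism
\[
\varphi:\ k\Bigl[\textstyle\bigwedge^{even}W\Bigr]\longrightarrow\Cox(X),\qquad f_B\longmapsto F_B(x(z),y)\,t^{D_B}.
\]
Since $y\in\mathcal G(p)$, Proposition \ref{prop:factor} gives $F_B(y,y)\neq0$. By $(*)$, each $\varphi(f_B)$ is then nonzero, so $\varphi$ is surjective by Theorem \ref{thm:gen}.

The kernel of $\varphi$ is multigraded, by \eqref{eq:class}. A multihomogeneous polynomial $h$ lies in it exactly when $h(F(x(z),y))=0$. By \eqref{eq:sym} and $(*)$, this means that $h(F(x,y))=0$ for all $x$. Hence $\ker\varphi=I_X$. This ideal is prime because $\Cox(X)$ is a domain.

Now let $c\in\mathcal G(p)$. Proposition \ref{prop:factor} gives $a(c)_BF_B(x,y)=F_B(x,c)$. For homogeneous $h\in I_{\rm spin}$ we obtain
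\[
\bigl(a(c)\star h\bigr)\bigl(F(x,y)\bigr)=h\bigl(F(x,c)\bigr)=0,
\]
since $F(x,c)$ is the vector of subpfaffians of an alternating matrix. This proves \eqref{eq:main}. The case $c=y$ reads $I_{\rm spin}\subseteq I_X$, which is the asserted embedding.
\end{proof}

\end{document}
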